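\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Catalan decompositions of positroids in every rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pawlowski partitioned the $n$-subsets of $[2n]$ into direct sums of Catalan matroids, indexed by $123$-avoiding permutations, so that each of $n!$ particular positroids is a union of pieces. We determine, in every rank and on every ground set, all Bruhat order ideals of positroids that have a decomposition of this kind. In each case we identify the nonempty pieces and show that they are direct sums of generalized Catalan matroids. This extends Pawlowski's count of bases to every positroid having a cyclic interval as a basis. We also prove his four conjectures on the matroids of Rothe diagrams.
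\end{abstract}

\maketitle

\section{Introduction}

Fix integers $0<k<N$ and $1\le n\le N$. We read $E=[N]$ modulo $N$, and for $a\le b\le a+N$ we write $(a,b]$ for the \emph{cyclic interval} $\{a+1,\dots,b\}$. Call $w\in S_n$ \emph{admissible} if $-k\le w(i)-i\le N-k$ for all $i$. For such $w$, let $\P_w^{k,N}$ consist of the $k$-subsets $I$ of $E$ with
\[
\#(I\cap(a,k+b])\le k-\#\{i\le a: w(i)>b\}
\]
whenever $0\le a,b\le n$ and $a\le k+b\le a+N$. This is a matroid; throughout, we identify a matroid with its set of bases. For instance, $\P_{231}^{3,7}$ is represented by a generic matrix
\[
\begin{bmatrix}
*&0&0&0&*&*&*\\ {*}&*&0&0&0&*&*\\ {*}&*&*&*&*&*&*
\end{bmatrix}.
\]

A matroid on $E$ is a \emph{positroid} if some real matrix with no negative maximal minor represents it \cite{Pos}. Put $K_t=(t,t+k]$. The $\P_w^{k,N}$ are exactly the positroids having $K_n,\dots,K_N$ among their bases. Up to rotation, they therefore include every positroid in which some cyclic interval is a basis.

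Pawlowski \cite{Paw} treated the case $k=n$, $N=2n$: his matroid $\P_w$ is $\P_w^{n,2n}$ with the two halves of $[2n]$ exchanged. He decomposed $\P_w$ into direct sums of Ardila's Catalan matroids \cite{Ard} and matroids with one basis, with one piece for each $123$-avoiding $v\ge w$ in Bruhat order. Our first result extends the resulting count \cite[Theorem 1.1]{Paw} to all $k$, $N$ and $n$.

Set $\alpha=\max(0,k-n)$ and $\beta=\max(0,N-k-n)$, and define
\[
C_\ell^{a,b}=\binom{2\ell+a+b}{\ell+a}-\binom{2\ell+a+b}{\ell-2},
\]
so that $C_\ell^{0,0}$ is the Catalan number $C_{\ell+1}$. For admissible $v$, let $\hat v\in S_{\hat n}$ be the pattern left after erasing the entries with $v(i)-i\in\{-k,N-k\}$. Nothing is erased if $n\le\min(k,N-k)$. A position $i$ is \emph{anti-fixed} if $\hat v(i)=\hat n+1-i$. The other positions, say $m$ of them, cut the anti-fixed positions into runs of lengths $\ell_0,\dots,\ell_m\ge0$, read from left to right. Define
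\[
g(v)=\begin{cases}
C_{\ell_0}^{\alpha,\beta}&\text{if $m=0$},\\
C_{\ell_0}^{0,\beta}\,C_{\ell_1+1}\cdots C_{\ell_{m-1}+1}\,C_{\ell_m}^{\alpha,0}&\text{if $m>0$}.
\end{cases}
\]

\begin{thm}\label{thm:count}
For all $k,N,n$ and every admissible $w\in S_n$,
\[
\#\P_w^{k,N}=\sum_{\substack{v\ge w\text{ admissible}\\ \hat v\text{ avoids }123}}g(v).
\]
\end{thm}

In the example above, $\#\P_{231}^{3,7}=g(321)+g(231)=28+2$.

Behind this formula is a classification of the families for which Pawlowski's structure theorem \cite[Theorem 1.2]{Paw} holds. Call a nonempty family $\F$ of rank $k$ positroids on $E$ an \emph{ideal} if every positroid containing a member of $\F$ is in $\F$. These are the lower order ideals in the Bruhat order on positroids \cite{KLS}. A \emph{decomposition} of $\F$ is a partition of $\binom Ek$ into possibly empty \emph{pieces} $\Q_V$, $V\in\F$, such that
\[
P=\bigsqcup_{V\in\F,\ V\subseteq P}\Q_V\qquad\text{for every }P\in\F.
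\]
For $\Theta\subseteq\Z/N$, let $\F_\Theta$ be the ideal of positroids containing $K_t$ for all $t\in\Theta$. If $\Theta\ne\emptyset$, this ideal has a smallest member $\C_\Theta$, which we call a \emph{Catalan positroid}. In Pawlowski's case it is the Catalan matroid of rank $n+1$ with its loop and coloop removed.

\begin{thm}\label{thm:main}
Let $0<k<N$.
\begin{enumerate}[(a)]
\item An ideal has a decomposition if and only if it is $\F_\Theta$ for some $\Theta$. The decomposition is then unique.
\item Every nonempty piece is a direct sum of Catalan positroids and a matroid with one basis.
\item If $\Theta=\{n,\dots,N\}$, the piece indexed by $\P_v^{k,N}$ is nonempty if and only if $\hat v$ avoids $123$, and then it has size $g(v)$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:index} identifies the nonempty pieces for every nonempty $\Theta$. A positroid with no interval basis lies only in $\F_\emptyset$, whose nonempty pieces are singletons.

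Pawlowski also considered the matroid $DM_w$ of a matrix $[I_n\mid A]$, where $A$ is a generic $n\times n$ matrix vanishing on the Rothe diagram $\{(i,w(j)):i<j,\ w(i)>w(j)\}$. The next theorem settles the four conjectures in \cite[\S5]{Paw}, which were checked there for $n\le7$.

\begin{thm}\label{thm:diagram}
Let $w\in S_n$.
\begin{enumerate}[(a)]
\item $DM_w$ and $\P_w$ have the same Tutte polynomial. In particular, Theorem~\ref{thm:count} with $k=n$, $N=2n$ counts the bases of $DM_w$.
\item $DM_w\cong\P_w$ if and only if $w$ avoids $21354$.
\item The combinatorial shifts $p\to n+w(p)$, for $p=1,\dots,n$, carry $\P_w^{n,2n}$ to $DM_w$.
\end{enumerate}
\end{thm}

We prove (a) for every positroid whose inversion diagram fits in a $k\times(N-k)$ rectangle, by comparing cyclic flats and applying a theorem of Eberhardt \cite{Ebe}. The closest results we know concern lattice path matroids. Alexandersson and Jal \cite{AJ} showed that these share their Tutte polynomials with rook matroids, and Bonin and de Mier \cite{BdM} studied them through an operation preserving the lattice of cyclic flats with its sizes and ranks.

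Section~\ref{sec:ideals} classifies the ideals that have a decomposition. Section~\ref{sec:pieces} describes the pieces by means of lattice paths and finishes the proofs of Theorems~\ref{thm:count} and~\ref{thm:main}. Section~\ref{sec:tutte} extends Pawlowski's Tutte polynomial formula, though only to the range $n\le\min(k,N-k)$. Section~\ref{sec:diagram} proves Theorem~\ref{thm:diagram}.

\section{Ideals of positroids with a decomposition}\label{sec:ideals}

We write $r_P$ for the rank function of $P$, and $X+e$ for $X\cup\{e\}$. The \emph{neighbors} of $(a,b]$ are $a$ and $b+1$. We use three standard facts about rank $k$ positroids on $E$; see \cite{Pos}, \cite{Oh} and \cite[\S3]{KLS}.
\begin{enumerate}[(P1)]
\item Positroids $P$ correspond bijectively to bijections $f:\Z\to\Z$ with $f(i+N)=f(i)+N$, $i\le f(i)\le i+N$ and $\sum_{i=1}^N(f(i)-i)=kN$, via
\begin{equation}\label{eq:rank}
r_P((a,b])=k-\#\{i\le a:f(i)>b\}=b-a-\#\{i>a:f(i)\le b\}.
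\end{equation}
The last equality holds for all integers $a,b$. Loops have $f(i)=i$, and coloops have $f(i)=i+N$.
\item A $k$-set $I$ lies in $P$ if and only if $\#(I\cap X)\le r_P(X)$ for all cyclic intervals $X$.
\item A function $r$ on cyclic intervals comes from a positroid if and only if $r(\emptyset)=0$, $r(E)=k$, adding a neighbor raises $r$ by $0$ or $1$, and no $X$ of size at most $N-2$, with neighbors $e,e'$, satisfies
\begin{equation}\label{eq:bad}
r(X)=r(X+e)=r(X+e')=r(X+e+e')-1.
\end{equation}
\end{enumerate}

An ideal has a decomposition exactly when each $k$-set $I$ lies in a smallest member $H(I)$, and then $\Q_V=\{I:H(I)=V\}$. For $\F_\Theta$, the existence of $H(I)$ could be deduced from the parabolic map of \cite{BFL}. We need an explicit formula, which comes from a weak separation argument (compare \cite{OPS}).

\begin{lem}\label{lem:hull}
Each $k$-set $I$ lies in a smallest member $H(I)$ of $\F_\Theta$. On cyclic intervals,
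\begin{equation}\label{eq:hull}
r_{H(I)}(X)=\max\{\#(A\cap X): A=I\text{ or }A=K_t\text{ with }t\in\Theta\}.
\end{equation}
\end{lem}

\begin{proof}
By (P2), it suffices to check that the right side satisfies (P3), and only \eqref{eq:bad} is in question. Suppose \eqref{eq:bad} holds. Let $A$ attain the maximum at $X$ and let $B$ attain it at $X+e+e'$. Then $e,e'\in B\setminus A$, and $A$ has one more element than $B$ in each of the two open arcs between $e$ and $e'$. So $A\ne B$ and neither is a cyclic interval, which is impossible.
\end{proof}

In particular $\C_\Theta$ exists when $\Theta\neq\emptyset$: it is $H(K_t)$ for any $t\in\Theta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose the ideal $\F$ has a decomposition, and put $m(X)=\min_{P\in\F}r_P(X)$ for cyclic intervals $X$. Then
\begin{equation}\label{eq:min}
r_{H(I)}(X)=\max(m(X),\#(I\cap X)).
\end{equation}
Indeed, let $c$ be the right side. Clearly $r_{H(I)}(X)\ge c$. The $k$-sets meeting $X$ in at most $c$ elements form a rotated Schubert matroid, hence a positroid. It contains $I$ and a member of $\F$, so it contains $H(I)$.

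We make two observations.
\begin{itemize}
\item \emph{If $m(Y)>0$ and $0<\#Y-m(Y)<N-k$, then some endpoint of $Y$ can be removed without lowering $m$.} The inequalities allow us to choose $I$ avoiding both endpoints with $\#(I\cap Y)=m(Y)-1$. If both removals lowered $m$, then \eqref{eq:min} would give an instance of \eqref{eq:bad}.
\item \emph{If $0<m(X)=\#X<k$, then adding some neighbor to $X$ raises $m$.} Otherwise choose $I$ containing both neighbors and all but one element of $X$. Again \eqref{eq:min} gives an instance of \eqref{eq:bad}.
\end{itemize}

Let $\Theta=\{t:m(K_t)=k\}$, so that $\F\subseteq\F_\Theta$. Suppose $m(Y)>\max(0,\#Y-N+k)$. The first observation shrinks $Y$ to an interval $X$ with $m(X)=\#X=m(Y)$, and the second enlarges $X$ to some $K_t$ with $t\in\Theta$. Thus $m(Y)=\#(K_t\cap Y)$. For all other $Y$ we have $m(Y)\le\#(I\cap Y)$ for every $I$. Hence \eqref{eq:min} agrees with \eqref{eq:hull}. Any $P\in\F_\Theta$ therefore contains $H(I)\in\F$ for each $I\in P$, and so $P\in\F$. The converse is Lemma~\ref{lem:hull}.
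\end{proof}

\section{The structure of $\Q_V$}\label{sec:pieces}

\subsection*{Paths and permutations}
A \emph{path} of length $n$ is a sequence of integer heights $\gamma_0,\dots,\gamma_n$ with $\gamma_0,\gamma_n\le0$, whose steps carry labels $(\xi_j,\eta_j)\in\{0,1\}^2$ such that $\gamma_j-\gamma_{j-1}=\xi_j+\eta_j-1$. An \emph{excursion} is a segment of labelled steps $(p,q]$, with $q-p\ge2$, such that $\gamma_p=\gamma_q=0$ and all heights in between are positive. For a path, a permutation $\pi\in S_n$, and $0\le i,j\le n$, put
\[
L(i,j)=\gamma_0+\sum_{l\le i}\xi_l+\sum_{l\le j}\eta_l,\qquad R_\pi(i,j)=\#\{l:l\le i\text{ or }\pi(l)\le j\}.
\]
The function $R_\pi$ determines $\pi$.

Suppose $\pi$ avoids $321$. Its indecomposable direct summands of size at least $2$ have no fixed points. On each of them, the labels $\xi_j=[\pi(j)>j]$ and $\eta_j=[\pi^{-1}(j)>j]$ form an excursion with heights $\#\{l\le j:\pi(l)>j\}$. We call these the \emph{excursions of $\pi$}. They determine $\pi$, because $\pi$ increases on its excedances and on its remaining positions. This is the classical encoding by two-colored Motzkin paths; see \cite{FZ}.

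\begin{lem}\label{lem:path}
Every path has the same excursions as a unique $321$-avoiding $\pi$, and $R_\pi(i,j)=\max(i,j,L(i,j))$.
\end{lem}

\begin{proof}
Let $\pi$ fix the steps outside excursions. Within an excursion $(p,q]$, let it map $\{l:\xi_l=1\}$ increasingly onto $\{l:\eta_l=0\}$, and $\{l:\xi_l=0\}$ increasingly onto $\{l:\eta_l=1\}$. For $p\le j\le q$ we have
\[
\gamma_j=\#\{l\in(p,j]:\xi_l=1\}-\#\{l\in(p,j]:\eta_l=0\}.
\]
So $\pi$ is well defined, and $\xi_l=1$ implies $\pi(l)>l$ within an excursion. Symmetrically, $\eta_l=1$ implies $\pi^{-1}(l)>l$. Thus $\pi$ avoids $321$ and has the given excursions.

For the formula we may assume by symmetry that $i\le j$. Then $R_\pi(i,j)-j=\#\{l\le i:\pi(l)>j\}$. If $p<i\le j<q$ for an excursion $(p,q]$, this number is the positive part of
\[
\#\{l\in(p,i]:\xi_l=1\}-\#\{l\in(p,j]:\eta_l=0\}=L(i,j)-j.
\]
Otherwise $\gamma_l\le0$ for some $i\le l\le j$. Then $\pi$ preserves $[l]$, so the number is $0$, while $L(i,j)\le L(l,l)+j-l\le j$.
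\end{proof}

\subsection*{Blocks}
Fix $\Theta\ne\emptyset$ and regard it as a periodic subset of $\Z$. A \emph{block} is an interval $(s,t]$ between consecutive elements of $\Theta$, taken modulo $N$. When a block is under discussion, $n=t-s$ is its length, and
\[
\lambda_j=t+1-j,\qquad \mu_j=s+k+j,\qquad X_{ij}=(t-i,s+k+j],\qquad X_j=X_{jj}.
\]
By \eqref{eq:rank}, $K_t\in P$ if and only if $f$ maps $\Z_{\le t}$ onto $\Z_{\le t+k}$. So a member of $\F_\Theta$ is described by one \emph{block permutation} $\pi\in S_n$ for each block, defined by $f(\lambda_i)=\mu_{\pi(i)}$. If $X_{ij}=(a,b]$, then
\begin{equation}\label{eq:R}
k-\#\{l\le a:f(l)>b\}=k-n+R_\pi(i,j).
\end{equation}
In a long block we may have $b<a$ or $b>a+N$; then $X_{ij}$ stands only for the pair of endpoints.

The loops of $\C_\Theta$ in the block are $(s+k,t]$, if $n>k$. They are listed both by the $\lambda_j$ and by the $\mu_j$ with $j\le n-k$. The coloops are $(s,t+k-N]$, if $n>N-k$. They are listed both by the $\lambda_j$ and by the $\mu_j$ with $j>N-k$. There are no other coincidences among the $\lambda_j$ and $\mu_j$ modulo $N$.

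A loop or coloop of $V\in\F_\Theta$ is one of every member contained in $V$. Removing it keeps the $K_t$ cyclic intervals, shortens its block by one, erases one entry of the block permutation, and removes a loop or coloop from $\Q_V$. If $V$ has only one basis, then $\Q_V=V$. \emph{It therefore suffices to study $\Q_V$ when $V$ has no loops or coloops.}

Call a $k$-set $I$ \emph{reduced} if it contains all loops and no coloops of $\C_\Theta$. By \eqref{eq:hull}, this says that $H(I)$ has no loops or coloops. Choose $h:\Z\to\Z$ with $h(z)-h(z-1)=[z\in I]$, and for each block put
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma_j=h(s+k+j)-h(t-j)-(k-n+j),\\
\xi_j=[\lambda_j\in I],\qquad\eta_j=[\mu_j\in I].
\end{gathered}
\end{equation}
For reduced $I$ this is a path. Indeed $\gamma_0\le0$ if $n\le k$, and $\gamma_n\le0$ if $n\le N-k$, while in the remaining cases we have the following.
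\begin{itemize}
\item[($*$)] If $n>k$, the path starts at height $0$ with $n-k$ upsteps. If $n>N-k$, it ends at height $0$ with $n-(N-k)$ downsteps.
\end{itemize}

\begin{lem}\label{lem:fiber}
Suppose $V\in\F_\Theta$ has no loops or coloops. Then $I\in\Q_V$ if and only if $I$ is reduced and each block permutation of $V$ avoids $321$ and has the same excursions as the corresponding path of $I$.
\end{lem}

\begin{proof}
Let $I$ be reduced and let $\pi$ be a block permutation of $H(I)$. By Lemma~\ref{lem:path}, we need only show $R_\pi(i,j)=\max(i,j,L(i,j))$. Write $X_{ij}=(a,b]$, so that $h(b)-h(a)=k-n+L(i,j)$.

Suppose $a\le b\le a+N$. With $z_+=\max(z,0)$, we have
\[
\#(K_u\cap X_{ij})=(b-u)_++(u-N+k-a)_+\qquad(t\le u\le s+N).
\]
The maximum over $u\in\Theta$ is $\max(0,\,b-a-N+k,\,k-n+i,\,k-n+j)$. The first two terms are at most $\#(I\cap X_{ij})$, so \eqref{eq:hull} and \eqref{eq:R} give the claim.

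If $b<a$, then $(b,a]$ consists of loops of $\C_\Theta$, and $R_\pi(i,j)=L(i,j)=i+j$. If $b>a+N$, then $(a+N,b]$ consists of coloops, and $R_\pi(i,j)=L(i,j)=n$.
\end{proof}

\subsection*{Bands}
The paths of different blocks involve the same elements of $E$, so we must see how their excursions interact. Let $\epsilon=(p,q]$ be an excursion of a path satisfying ($*$). It splits $E$ into three parts:
\begin{itemize}
\item its \emph{band} $\{\lambda_j,\mu_j:p<j\le q\}$;
\item its \emph{inside} $X_p$, taken to be empty if $p=0$ and $n>k$;
\item its \emph{outside} $E\setminus X_q$, taken to be empty if $q=n$ and $n>N-k$.
\end{itemize}
Let $Y_\epsilon$ be the band together with the inside, and $Y^*_\epsilon$ the band together with the outside. Define
\[
\rho_\epsilon=k-n+q,\qquad\tau_\epsilon=N-k-p.
\]
A reduced set $I$ has the excursion $\epsilon$ exactly when it agrees with the labels on the band and $\#(I\cap Y_\epsilon)=\rho_\epsilon$. Given the labels, the second condition is equivalent to $\#(Y^*_\epsilon\setminus I)=\tau_\epsilon$.

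\begin{lem}\label{lem:bands}
Let $\epsilon,\epsilon'$ be excursions in distinct blocks.
\begin{enumerate}[(a)]
\item If $\rho_\epsilon+\rho_{\epsilon'}\le k$, then $Y_\epsilon\cap Y_{\epsilon'}=\emptyset$. If $\tau_\epsilon+\tau_{\epsilon'}\le N-k$, then $Y^*_\epsilon\cap Y^*_{\epsilon'}=\emptyset$.
\item If $\epsilon,\epsilon'$ are excursions of the same reduced set, then one of these two inequalities holds.
\end{enumerate}
\end{lem}

\begin{proof}
Use primes for the data of $\epsilon'$, with $t\le s'$ and $t'\le s+N$. Write $X_j=(a,b]$ and $X'_{j'}=(a',b']$, and let $u=a'-b$ and $u'=a+N-b'$ be the gaps between them.

(a) At $(j,j')=(q,q')$, both gaps are at least $k-\rho_\epsilon-\rho_{\epsilon'}$. At $(j,j')=(p,p')$, both are at most $\tau_\epsilon+\tau_{\epsilon'}-(N-k)$. The two assertions follow.

(b) Put $\bar h(z)=z-h(z)$. Since $k-n+j=b-t$ and $k-n'+j'=s'+k-a'$,
\[
\gamma_j+\gamma'_{j'}\le\bigl(\bar h(a')-\bar h(b)\bigr)+\bigl(h(b')-h(a+N)\bigr)\le u_++(-u')_+.
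\]
Exchanging the blocks gives $\gamma_j+\gamma'_{j'}\le u'_++(-u)_+$. For $p<j<q$ and $p'<j'<q'$ the left side is at least $2$, so either $u,u'\ge2$ or $u,u'\le-2$. Changing $j$ or $j'$ by one changes each gap by one, so the same alternative holds for all such $j,j'$.

In the first case $u,u'\ge0$ at $(q,q')$, and there
\[
\rho_\epsilon+\rho_{\epsilon'}=h(b)-h(a)+h(b')-h(a')\le k.
\]
In the second case $u,u'\le0$ at $(p,p')$, and there
\[
\tau_\epsilon+\tau_{\epsilon'}=\bar h(a+N)-\bar h(b)+\bar h(a'+N)-\bar h(b')\le N-k.\qedhere
\]
\end{proof}

Place $E$ on the boundary of a disc, and draw each band of a reduced set as a strip separating its inside from its outside. Two bands from the same block are nested, so the outside of one faces the inside of the other. By Lemma~\ref{lem:bands}, two bands from different blocks are also disjoint and noncrossing, and they face each other with both outsides or with both insides. The strips cut the disc into \emph{regions}, which are the vertices of a tree whose edges are the bands. We identify a region with the possibly empty set of elements of $E$ that it contains.

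\subsection*{The pieces}
We first decide which pieces are nonempty.

\begin{thm}\label{thm:index}
Suppose $V\in\F_\Theta$ has no loops or coloops. Then $\Q_V\ne\emptyset$ if and only if all block permutations of $V$ avoid $321$ and every set $\mathcal E$ of their excursions, with at most one from each block, satisfies:
\begin{enumerate}[(i)]
\item if $\tau_\epsilon+\tau_{\epsilon'}>N-k$ for all distinct $\epsilon,\epsilon'\in\mathcal E$, then $\sum_{\epsilon\in\mathcal E}\rho_\epsilon\le k$;
\item if $\rho_\epsilon+\rho_{\epsilon'}>k$ for all distinct $\epsilon,\epsilon'\in\mathcal E$, then $\sum_{\epsilon\in\mathcal E}\tau_\epsilon\le N-k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $I\in\Q_V$. Pattern avoidance follows from Lemma~\ref{lem:fiber}. Under the hypothesis of (i), the sets $Y_\epsilon$ are disjoint by Lemma~\ref{lem:bands}, and each contains $\rho_\epsilon$ elements of $I$. This proves (i), and (ii) follows in the same way.

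For the converse, we first check ($*$) for the excursions of a block permutation $\pi$. Let $n>k$. As $V$ has no loops, $i+\pi(i)>n-k+1$ for all $i$, so $\pi^{-1}(1)>n-k$. The entries preceding $1$ increase, so $\pi(j)>j$ for $j\le n-k$. The same holds for $\pi^{-1}$, and hence the first $n-k$ steps are upsteps. Similarly, if $n>N-k$, the absence of coloops gives $\pi(n),\pi^{-1}(n)\le N-k$, and the steps after $N-k$ are downsteps. So bands are defined, and their labels are consistent and agree with being reduced.

By (i) for pairs and Lemma~\ref{lem:bands}(a), the bands are arranged in a tree as above. Define $I$ on the bands by the labels. Opposite kinds of sides face each other only within one block, so a region $Z$ is of one of three types.
\begin{itemize}
\item $Z$ is bounded only by outsides, of a set $\mathcal E$ of excursions. These come from distinct blocks and the sets $Y^*_\epsilon$ pairwise meet, so (i) applies. Put $k-\sum\rho_\epsilon\ge0$ elements of $Z$ in $I$. There is room, since $r_V(Y_\epsilon)=\rho_\epsilon$ by \eqref{eq:R}, and so $k\le\#Z+\sum\rho_\epsilon$.
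\item $Z$ is bounded only by insides. Leave exactly $N-k-\sum\tau_\epsilon$ elements of $Z$ out of $I$. This is possible by (ii), and because $Y^*_\epsilon$ has rank $\tau_\epsilon$ in the dual of $V$.
\item $Z$ is bounded by just two bands, from the same block. Put half of $Z$ in $I$.
\end{itemize}
Each choice is the one that gives a total of $k$ when the far sides of the adjacent bands hold their required numbers of elements. By induction from the leaves of the tree, every side of every band holds its required number. So $I$ is a reduced $k$-set having all the excursions of $V$.

It remains to remove any further excursion $(p,q]$ of $I$. Its band $W$ is disjoint from the others, so it contains no loop or coloop of $\C_\Theta$. The bases $I$ and $K_s$ of $H(I)$ both attain the ranks of $X_p$ and $X_q$. The bases with this property form a direct sum over $X_p$, $W$ and $E\setminus X_q$. Hence $I'=(I\setminus W)\cup(K_s\cap W)$ lies in $H(I)$. Since $H(I')\subseteq H(I)$, the paths of $I'$ are positive only where those of $I$ are. The set $I'$ has lost the excursion $(p,q]$. It keeps the others, because $W$ lies on one side of each of their bands. Repeating this gives an element of $\Q_V$.
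\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We may assume that $\Theta\ne\emptyset$ and that $V$ has no loops or coloops. Fix $I\in\Q_V$. By \eqref{eq:hull}, $\Q_V$ consists of the bases of $V$ that attain $r_V(X)$ on every cyclic interval with $r_V(X)>r_{\C_\Theta}(X)$. These are the bases maximizing a linear function, so $\Q_V$ is a matroid.

By Lemma~\ref{lem:fiber}, all members of $\Q_V$ agree on the bands of $I$ and meet each side of a band in the same number of elements. So the sides are separators of $\Q_V$, and hence so are the regions. It remains to identify the summand on a region $Z$. Put $k'=\#(I\cap Z)$. We may assume $0<k'<\#Z$, as otherwise the summand has one basis.

For $J\in\binom Z{k'}$, the set $I_J=(I\setminus Z)\cup J$ is reduced and has all the excursions of $I$. It lies in $\Q_V$ exactly when it has no new excursion. By Lemma~\ref{lem:bands} applied to $I_J$, the band $W$ of a new excursion lies in a single region of $I$. That region is $Z$: otherwise $Z$ would lie on one side of $W$, and $I$ would have the excursion too.

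Call an index $j$ of a block \emph{relevant} if it is interior to a new excursion of some $I_J$. Take a maximal run $p<j<q$ of relevant indices. The elements $\lambda_j,\mu_j$ with $p<j\le q$ all lie in $Z$. They are distinct, since $Z$ has no loops or coloops of $\C_\Theta$. For $p\le j\le q$, the height of $I_J$ at $j$ is therefore
\[
\#(J\cap X_j)-c_j,\qquad\text{where }c_j=c_p+j-p
\]
is independent of $J$. For $I$ these heights are nonpositive, because none of the steps in $(p,q]$ belongs to an excursion of $I$. Hence $j\in[p,q]$ is relevant if and only if $c_j<\min(k',\#(Z\cap X_j))$. This holds for $p+1$ and $q-1$ and fails for $p$ and $q$, which forces
\[
c_p=\#(Z\cap X_p),\qquad c_q=k'.
\]

In the cyclic order of $Z$, we thus see $\lambda_q,\dots,\lambda_{p+1}$, then $k'-(q-p)$ further elements, and then $\mu_{p+1},\dots,\mu_q$. So the heights above are exactly the path \eqref{eq:gamma} of $J$, in rank $k'$ on $Z$, for the block $\{\lambda_q,\dots,\lambda_{p+1}\}$. This block has length at most $\min(k',\#Z-k')$.

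Different runs give disjoint blocks of $Z$. Make each remaining element of $Z$ a block of length one; such a block has no excursions. The resulting Catalan positroid on $Z$ has no loops or coloops, and its block permutations are identities. By Lemma~\ref{lem:fiber} it consists of the sets $J$ without excursions, so it is our summand.
\end{proof}

For a single block we can name the summands. Let $\C_\ell^{a,b}$ be the matroid of $(\ell+a)$-subsets $J$ of $[2\ell+a+b]$ with $\#(J\cap[a+2j])\le a+j$ for $0\le j\le\ell$. Read $J$ as the set of upsteps of a $\pm1$ walk. It fails these conditions exactly when the walk reaches height $a+2$, so the reflection principle gives $\#\C_\ell^{a,b}=C_\ell^{a,b}$.

\begin{proof}[Proof of Theorems~\ref{thm:main}(c) and~\ref{thm:count}]
For $\Theta=\{n,\dots,N\}$, the blocks are $(0,n]$ and singletons. The members of $\F_\Theta$ have $f(i)=k+v(i)$ on $[n]$, where $v$ is admissible, and the block permutation is $\pi(i)=v(n+1-i)$. A cyclic interval other than the $X_{ij}$ of $(0,n]$ contains, or is contained in, some $K_t$ with $t\in\Theta$. It therefore imposes no condition in (P2), and the member is $\P_v^{k,N}$. The rank criterion for Bruhat order shows that $\P_v^{k,N}\subseteq\P_w^{k,N}$ if and only if $v\ge w$.

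Removing loops and coloops replaces $v$ by $\hat v$ and changes neither $\alpha$ nor $\beta$. If $\hat v$ is empty, then $n=N$ and the piece has size $1=g(v)$. So assume $v=\hat v$. Conditions (i) and (ii) of Theorem~\ref{thm:index} hold automatically. Thus the piece is nonempty exactly when $\pi$ avoids $321$, that is, when $v$ avoids $123$.

In that case the steps outside excursions are the anti-fixed positions of $v$, in reverse order. By Lemma~\ref{lem:fiber}, a member of the piece is prescribed on the bands. Elsewhere its path need only stay nonpositive and have height $0$ at the ends of the excursions. So the piece is isomorphic to $\C_{\ell_0}^{\alpha,\beta}$ if $m=0$. If $m>0$, it is isomorphic to the direct sum of
\[
\C_{\ell_0}^{0,\beta}\oplus\C_{\ell_1}^{0,0}\oplus\dots\oplus\C_{\ell_{m-1}}^{0,0}\oplus\C_{\ell_m}^{\alpha,0}
\]
and a matroid with one basis. In both cases its size is $g(v)$.
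\end{proof}

\section{The Tutte polynomial of $\P_w^{k,N}$}\label{sec:tutte}

Let $P$ be a positroid with affine permutation $f$. For $i,j\in E$, write $i\prec j$ if there are lifts to $\Z$ with $i<j$ and $f(i)>f(j)$. The \emph{inversion diagram} of $P$ is $D(P)=\{(i,j):i\prec j\}$. Put
\[
A_i=E\setminus\{i+1,\dots,f(i)-1\}.
\]

\begin{lem}\label{lem:transversal}
Suppose $D(P)\subseteq\R\times E$ with $\#\R\le k$. Then $P$ is the transversal matroid of the sets $A_i$, $i\in\R$, together with $k-\#\R$ copies of $E$.
\end{lem}

\begin{proof}
Let $X=(a,b]$ be nonempty. By \eqref{eq:rank}, $k-r_P(X)$ counts the $i\in E$ with $A_i\cap X=\emptyset$. If $X$ is dependent, then some $j>a$ has $f(j)\le b$, and all these $i$ satisfy $i\prec j$ and so lie in $\R$. By (P2), a $k$-set $I$ is therefore a basis exactly when each proper cyclic interval contains at least as many elements of $I$ as sets $A_i$ with $i\in\R$. Since the $A_i$ are cyclic intervals, this is Hall's condition.
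\end{proof}

For any system of $k$ sets $A_i$, write $A(R)=\bigcup_{i\in R}A_i$. By K\H{o}nig's theorem, its transversal matroid has rank function
\begin{equation}\label{eq:konig}
r(S)=\min_R\bigl(k-\#R+\#(S\cap A(R))\bigr).
\end{equation}

Write $T(M;x,y)$ for the Tutte polynomial, and $w_0$ for the longest element of $S_n$. The case $\alpha=\beta=0$ of the next result is \cite[Theorem 4.2]{Paw}. We follow the idea used there of attaching a permutation to each pair of a set and a rank.

\begin{thm}
If $n\le\min(k,N-k)$ and $w\in S_n$, then $T(\P_w^{k,N};x,y)$ equals
\begin{multline*}
T(\C_n^{\alpha,\beta};x,y)\\
+(x+y-xy)\sum_{\substack{w\le v<w_0\\ v\text{ avoids }123}}T(\C_{\ell_0}^{0,\beta};x,1)\,C_{\ell_1+1}\cdots C_{\ell_{m-1}+1}\,T(\C_{\ell_m}^{\alpha,0};1,y).
\end{multline*}
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:transversal} with $\R=[n]$. For nonempty $R\subseteq[n]$, the set $E\setminus A(R)$ is one of the $X_{ij}$. So by \eqref{eq:konig}, the nullity of $S\subseteq E$ in $\P_w^{k,N}$ is
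\[
\nu_w(S)=\max\Bigl(0,\ \#S-k,\ \max_{i,j}\bigl(\#(S\cap X_{ij})-r(X_{ij})\bigr)\Bigr).
\]
Define heights $\gamma_j$ and labels for $S$ by \eqref{eq:gamma}. For $d\ge\max(0,\#S-k)$, the heights $\gamma_j-d$ form a path. Let $u(S,d)$ be the reverse of its permutation from Lemma~\ref{lem:path}. That lemma and \eqref{eq:R} show that $\nu_w(S)\le d$ if and only if $w\le u(S,d)$.

Put $\bar x=x-1$ and $\bar y=y-1$. Since $T(\P_w^{k,N})=\sum_S\bar x^{k-\#S}(\bar x\bar y)^{\nu_w(S)}$, telescoping gives
\[
T(\P_w^{k,N})-T(\P_{w_0}^{k,N})=(1-\bar x\bar y)\sum_{(S,d):\ w\le u(S,d)<w_0}\bar x^{k-\#S+d}\,\bar y^{d}.
\]

Fix $v=u(S,d)<w_0$. Let its first excursion begin at $p=\ell_m$ and its last end at $q=n-\ell_0$. Then $d=\gamma_p$. The conditions $d\ge0$ and $\gamma_j\le d$ for $j\le p$ say that $S\cap X_p$ spans $\C_p^{\alpha,0}$, with nullity $d$. The conditions $d\ge\#S-k$ and $\gamma_j\le d$ for $j\ge q$ say that $S\setminus X_q$ is independent in $\C_{n-q}^{0,\beta}$, with corank $k-\#S+d$. Independently, there are $C_{\ell_1+1}\cdots C_{\ell_{m-1}+1}$ choices for $S\cap(X_q\setminus X_p)$. Summing gives the stated term for $v$.
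\end{proof}

\section{Transversal matroids from inversion diagrams}\label{sec:diagram}

\begin{defn}
The diagram $D(P)$ \emph{fits} if $D(P)\subseteq\R\times\K$ for some $\R,\K\subseteq E$ with $\#\R=k$ and $\#\K=N-k$. In that case $DM(P)$ is the matroid of $[I_k\mid A]$, where $A$ is a generic $\R\times\K$ matrix vanishing on $D(P)$. Equivalently, it is the transversal matroid of the sets
\[
B_i=\{i\}\sqcup\{j':j\in\K,\ i\not\prec j\},\qquad i\in\R,
\]
where $j'$ is the name of column $j$ of $A$.
\end{defn}

For $P=\P_w^{n,2n}$ we take $\R=\K=[n]$ and $j'=n+w(j)$. Then $DM(P)=DM_w$.

A \emph{cyclic flat} is a flat that is a union of circuits. The \emph{configuration} of a matroid is its abstract lattice of cyclic flats, labelled by sizes and ranks. Together with the size of the ground set, it determines the Tutte polynomial \cite[Theorem 4.1]{Ebe}, and even Derksen's $\mathcal G$-invariant \cite[\S7]{BK}. So the next result implies Theorem~\ref{thm:diagram}(a).

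\begin{thm}\label{thm:config}
If $D(P)$ fits, then $P$ and $DM(P)$ have the same configuration.
\end{thm}

\begin{proof}
For a system of $k$ sets $A_i$, put $\sigma_A(R)=\#A(R)-\#R$. Call $R$ \emph{critical} if $\sigma_A(R')>\sigma_A(R)$ for all $R'\supsetneq R$. By \eqref{eq:konig}, $F$ is a cyclic flat exactly when every $R$ attaining the minimum for $F$ has $A(R)=E\setminus F$. Such an $R$ is unique, being $\{i:A_i\cap F=\emptyset\}$. For $F=E\setminus A(R)$, the term for $R'$ in \eqref{eq:konig} exceeds the term for $R$ by
\[
\sigma_A(R\cup R')-\sigma_A(R)+\#(R\setminus R').
\]
So the cyclic flats are the sets $E\setminus A(R)$ with $R$ critical, ordered by reverse inclusion of $R$. They have rank $k-\#R$ and size $N-\#R-\sigma_A(R)$.

Now take the systems $(A_i)$ and $(B_i)$, $i\in\R$. Put $R^\succ=\{j\in\K:i\prec j\text{ for all }i\in R\}$. Then $\sigma_B(R)=N-k-\#R^\succ$, which is monotone and subadditive in $R$. We claim that
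\begin{equation}\label{eq:surplus}
\sigma_B(R)=\min_{R'\supseteq R}\sigma_A(R').
\end{equation}
Let $F=E\setminus A(R)$. For $R\ne\emptyset$, note that $R^\succ$ is the set of all $j\in E$ with $\{j,\dots,f(j)\}\subseteq F$.

First we show $\sigma_B(R)\le\sigma_A(R)$. This is clear if $R=\emptyset$ or $A(R)=E$. Otherwise split $R$ according to the maximal cyclic intervals of $A(R)$. Since $\sigma_A$ is additive over the parts, we may assume that $F$ is a cyclic interval. Then \eqref{eq:rank} gives $\#R^\succ=\#F-r_P(F)\ge\#F-k+\#R$, as required. By monotonicity, this proves $\le$ in \eqref{eq:surplus}.

For the reverse inequality we may assume $R\ne\emptyset$. The nullity of $F$ is at least the sum of the nullities of its maximal intervals, which is $\#R^\succ$. By the first paragraph, this nullity equals $N-k-\min_{R'\supseteq R}\sigma_A(R')$. This proves \eqref{eq:surplus}.

If $R$ is critical for $A$, then \eqref{eq:surplus} shows that $\sigma_B(R)=\sigma_A(R)$ and that $R$ is critical for $B$. If $R$ is critical for $B$, then $\sigma_A(R')\ge\sigma_B(R')>\sigma_B(R)$ for $R'\supsetneq R$. So $\sigma_A(R)=\sigma_B(R)$ and $R$ is critical for $A$. The configurations therefore agree.
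\end{proof}

From now on $P=\P_w^{n,2n}$ and $p'=n+w(p)$, so that
\[
A_i=\{p:p\le i\}\cup\{p':w(p)\ge w(i)\}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:diagram}(b)]
By the formula for $\sigma_B$, a set $R$ is critical exactly when it contains every $p$ with $p\prec j$ for all $j\in R^\succ$. Let $R$ be critical. Each of $A(R)$ and $B(R)$ contains both of $p,p'$ exactly when $p\in R$, and neither exactly when $p\in R^\succ$. For the remaining $p$, the set $A(R)$ contains one of $p,p'$, while $B(R)$ contains only $p'$. Let $c_p$, $d_p$ and $d'_p$ count the critical $R$ for which $A(R)\cap\{p,p'\}$ is $\{p,p'\}$, $\{p\}$ and $\{p'\}$ respectively.

We have $d_p>0$ if and only if some $i\prec j$ has $p<i$ and $w(p)<w(j)$. Indeed, given such a pair, the critical set $\{l:l\prec j\}$ is counted by $d_p$. Conversely, if $R$ is counted by $d_p$, then $p\notin R$. So there are $i\in R$ with $p<i$ and $j\in R^\succ$ with $p\not\prec j$, and these form such a pair. In the same way, $d'_p>0$ if and only if some $i\prec j$ has $j<p$ and $w(i)<w(p)$. Thus $d_pd'_p>0$ exactly when $p$ is the middle position of a $21354$ pattern.

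If $w$ avoids $21354$, exchange $p$ and $p'$ whenever $d_p>0$. This takes $A(R)$ to $B(R)$ for every critical $R$. A matroid is determined by its cyclic flats and their ranks, so we have an isomorphism.

For the converse, consider the isomorphism invariant
\[
\sum_{e\in E}\#\{\text{cyclic flats not containing }e\}^2.
\]
The pair $p,p'$ contributes $(c_p+d_p)^2+(c_p+d'_p)^2$ for $P$, and $c_p^2+(c_p+d_p+d'_p)^2$ for $DM_w$. The two invariants differ by $2\sum_pd_pd'_p$, which is positive if $w$ contains $21354$.
\end{proof}

The \emph{shift} $e\to e'$ of a set family replaces each member $S+e$, where $e,e'\notin S$, by $S+e'$, unless $S+e'$ is already a member. After the halves of $[2n]$ are exchanged, the shifts in Theorem~\ref{thm:diagram}(c) become the shifts $n+p\to w(p)$ of \cite{Paw}. In that labelling, the identity block of $DM_w$ must be placed in the last $n$ columns.

\begin{proof}[Proof of Theorem~\ref{thm:diagram}(c)]
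For $U\subseteq[n]$, let $A_i^U$ agree with $B_i$ on the pairs $\{q,q'\}$ with $q\in U$, and with $A_i$ on the other pairs. The corresponding transversal matroid is $P$ for $U=\emptyset$ and $DM_w$ for $U=[n]$. Fix $p\notin U$, and let $r$ and $\tilde r$ be the rank functions for $U$ and $U+p$. It suffices to show that, for $S$ avoiding $p$ and $p'$,
\begin{align*}
\tilde r(S)&=r(S),&\tilde r(S+p')&=\max(r(S+p),r(S+p')),\\
\tilde r(S+p+p')&=r(S+p+p'),&\tilde r(S+p)&=\min(r(S+p),r(S+p')).
\end{align*}

In passing from $U$ to $U+p$, the set $A_p^U$ is unchanged, and it contains both $p$ and $p'$. Every other set that meets $\{p,p'\}$ has this intersection replaced by $\{p'\}$. This gives the two identities in the first line.

For the second line, observe that if $p\in A_i^U$ and $p'\in A_j^U$, then $p\le i$ and $w(j)\le w(p)$, and hence $A_p^U\subseteq A_i^U\cup A_j^U$. By \eqref{eq:konig}, the four quantities in the second line are the minima over $R$ of $k-\#R+\#(S\cap A^U(R))+\delta(R)$, where $\delta(R)$ is, in order,
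\[
\#(A^{U+p}(R)\cap\{p,p'\}),\quad \#(A^U(R)\cap\{p,p'\}),\quad [p\in R],\quad [p,p'\in A^U(R)].
\]
Suppose $p,p'\in A^U(R)$ but $p\notin R$. Adding $p$ to $R$ leaves $A^U(R)$ unchanged, lowers $k-\#R$ by one, and raises each $\delta$ by at most one. So such sets $R$ may be omitted from all four minima. On the remaining sets the first two values of $\delta$ agree, and so do the last two.
\end{proof}

These identities also show that each shift preserves the number of subsets of each size and rank. This gives a second proof of Theorem~\ref{thm:diagram}(a), independent of \cite{Ebe}.

\begin{thebibliography}{99}

\bibitem{AJ} P. Alexandersson and A. Jal, Rook matroids and log-concavity of $P$-Eulerian polynomials, arXiv:2410.00127.

\bibitem{Ard} F. Ardila, The Catalan matroid, \emph{J. Combin. Theory Ser. A} 104 (2003), 49--62.

\bibitem{BFL} S. Billey, C. K. Fan and J. Losonczy, The parabolic map, \emph{J. Algebra} 214 (1999), 1--7.

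\bibitem{BK} J. E. Bonin and J. P. S. Kung, The $\mathcal G$-invariant and catenary data of a matroid, \emph{Adv. in Appl. Math.} 94 (2018); arXiv:1510.00682.

\bibitem{BdM} J. E. Bonin and A. de Mier, A construction that preserves the configuration of a matroid, with applications to lattice path matroids, arXiv:2506.06109.

\bibitem{Ebe} J. N. Eberhardt, Computing the Tutte polynomial of a matroid from its lattice of cyclic flats, \emph{Electron. J. Combin.} 21 (2014); arXiv:1407.6666.

\bibitem{FZ} D. Foata and D. Zeilberger, Denert's permutation statistic is indeed Euler--Mahonian, \emph{Stud. Appl. Math.} 83 (1990), 31--59.

\bibitem{KLS} A. Knutson, T. Lam and D. E. Speyer, Positroid varieties: juggling and geometry, \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem{Oh} S. Oh, Positroids and Schubert matroids, \emph{J. Combin. Theory Ser. A} 118 (2011), 2426--2435.

\bibitem{OPS} S. Oh, A. Postnikov and D. E. Speyer, Weak separation and plabic graphs, \emph{Proc. Lond. Math. Soc.} 110 (2015); arXiv:1109.4434.

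\bibitem{Paw} B. Pawlowski, Catalan matroid decompositions of certain positroids, arXiv:1502.00158.

\bibitem{Pos} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

\end{thebibliography}

\end{document}
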